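\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\sln}{\mathfrak{sl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sGr}{\mathrm{sGr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\lambda}
\newcommand{\bLa}{{\bm\Lambda}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bz}{{\bm z}}
\newcommand{\pa}{\partial}
\newcommand{\ca}{\check\alpha}
\newcommand{\co}{\check\omega}

\begin{document}

\title[Toda equations and stratified Grassmannians]{Toda equations, Wronski map, and stratified Grassmannians for all simple Lie algebras}
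\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra $\g$ we define projective varieties $\Gr(\g,\mu)$ whose points are polynomial solutions of the two-dimensional Toda equations that vanish on the diagonal. We prove that $\Gr(\g,\mu)$ has a finite Wronski map and a stratification whose strata, covering degrees, and closure relations are given by tensor product multiplicities of $\g$. Such stratifications were known in types A, B, C, and G$_2$. For every $\g\ne\sln_2$ we show that the strata can be singular.

The self-dual Grassmannian $\sGr(N,d)$ of Lu, Mukhin, and Varchenko is a special case. We identify it with a linear section of a Pfaffian or symmetric determinantal variety and find its homotopy groups and cohomology below the middle dimension. For even $N$ we find its ideal and its canonical sheaf.
\end{abstract}

\maketitle

\section{Introduction}

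Let $\Gr(N,d)$ be the Grassmannian of $N$-dimensional spaces of polynomials of degree less than $d$. One can sort these spaces by their exponents at the roots of the Wronskian. Lu, Mukhin, and Varchenko \cite{LMV} showed that this gives a stratification controlled by tensor products of $\mathfrak{gl}_N$-modules. Their main theorem is the corresponding statement for the subvariety $\sGr(N,d)$ of self-dual spaces, with the Lie algebra $\mathfrak{so}_{2r+1}$ for $N=2r$ and $\mathfrak{sp}_{2r}$ for $N=2r+1$. Lu and Mukhin \cite{LM} then treated type G$_2$.

In all these cases an oper for the Langlands dual Lie algebra is a scalar differential operator, and its kernel gives the space of polynomials. This is not so in types D, E, and F. To our knowledge, no variety carrying the stratification has been constructed for them.

Here we remove the restriction on the type. Let $\g$ be any simple Lie algebra, with Cartan matrix $(a_{ij})$, and let $\mu=\sum\mu_i\omega_i$ be a dominant weight in the root lattice. In place of a space of polynomials we take polynomials $\tau_i(x,y)$ and $T_i(x)$, with degrees bounded in terms of $\mu$, such that up to nonzero constant factors
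\[
\tau_i\,\pa_x\pa_y\tau_i-\pa_x\tau_i\,\pa_y\tau_i=T_i(x)T_{i^*}(y)\prod_{j\ne i}\tau_j^{-a_{ij}},\qquad \tau_i(x,x)=0.
\]
They form a projective variety $\Gr(\g,\mu)$, the \emph{Toda Grassmannian}. Its Wronski map remembers the $T_i$.

A point of $\Gr(\g,\mu)$ attaches a dominant weight $\la^{(s)}$ to each of the roots $z_1,\dots,z_n$ of $\prod T_i$. Fixing these weights and the multiplicities of the roots, we get a stratum. Our main result, Theorem \ref{main}, says that the stratum is a ramified covering of a configuration space, of degree $\dim(\bigotimes V_{\la^{(s)}})^\g$. Its closure is the union of the strata obtained by merging roots and choosing irreducible summands in the corresponding tensor products. All these closures are simply connected. The stratifications of \cite{LMV} are special cases, see Theorem \ref{classical}; for $\sGr(2r+1,d)$ one allows square roots of polynomials as $\tau_i$.

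One might hope that the strata are also smooth. This fails for every $\g\ne\sln_2$, see Proposition \ref{singular}.

The function $\tau_1$ also gives information on the geometry and topology of $\sGr(N,d)$, a problem raised in \cite[Section 4.7]{LMV}. It embeds $\sGr(N,d)$ as a linear section of a variety of matrices of rank at most $N$. We deduce that $\sGr(2r,d)$ is an arithmetically Gorenstein local complete intersection. We also show that $\sGr(N,d)$ approximates the classifying space of $\mathrm{GSp}_{2r}$ or $\mathrm{SO}_{2r+1}\times\C^*$, as $\Gr(N,d)$ does for $\mathrm{GL}_N$, see Theorems \ref{pfaff} and \ref{topology}. We do not determine the cohomology from the middle dimension on, and we have no analog of these two theorems for general $(\g,\mu)$.

The main outside ingredient is Rybnikov's description \cite{R} of the spectrum of the Gaudin model. The idea of reading closures from colliding evaluation modules is taken from \cite{LMV}. Solving the Toda equations by matrix coefficients of fundamental representations goes back to Leznov and Saveliev \cite{LS}; see \cite{SWX} for recent work on real solutions. The relation of monodromy-free opers to curves in flag varieties and to tuples of polynomials is developed in \cite{F1,F2,MV}.

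Section \ref{sec lie} collects notation and known facts. Sections \ref{sec toda} and \ref{sec sgr} contain the definitions and the statements. In Section \ref{sec oper} we match Toda solutions with opers, and in Section \ref{sec proof} we prove the theorems.

\section{Lie algebras}\label{sec lie}

Varieties are complex and reduced, and topological terms refer to the classical topology. The sign $\propto$ means equality up to a nonzero constant.

\subsection{Simple Lie algebras}
Let $\g$ be simple of rank $r$. Denote by $\alpha_i,\ca_i,\omega_i,\co_i$ its simple roots, simple coroots, fundamental weights, and fundamental coweights. Put $a_{ij}=\langle\alpha_j,\ca_i\rangle$ and $\la_i=\langle\la,\ca_i\rangle$. Let $Q$ be the root lattice, $Q^+=\sum\Z_{\ge0}\alpha_i$, and $\rho=\sum\omega_i$. The numbers $h_i=\langle2\rho,\co_i\rangle$ form the unique solution of $\sum_ja_{ij}h_j=2$. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$, where $w_0$ is the longest element of the Weyl group.

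Dominant weights are always integral. For a sequence $\bLa=(\la^{(1)},\dots,\la^{(n)})$ of them, let $V_\bLa=\bigotimes V_{\la^{(s)}}$ be the tensor product of the irreducible modules.

\subsection{The dual group}
Let $G$ be the simply connected group whose Lie algebra is Langlands dual to $\g$. Its simple roots are the $\ca_i$, and weights of $\g$ are elements of its Cartan subalgebra. The Chevalley generators satisfy $[E_i,F_j]=\delta_{ij}\alpha_i$ and $[\la,F_i]=-\la_iF_i$. Let $\mathfrak b\supset\mathfrak n$ be the Borel subalgebra containing the $E_i$ and its nilradical. Complete $p_{-1}=\sum F_i$ and $2\rho$ to an $\sln_2$-triple by $p_1$.

Let $L_i$ be the irreducible $G$-module with highest weight $\co_i$ and highest vector $\ell_i$. For an operator $M$ on $L_i$, let $\Delta_i(M)$ be the coefficient of $\ell_i$ in $M\ell_i$. For $M\in G$ we have, cf.\ \cite{FZ},
\begin{equation}\label{minors}
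\Delta_i(M)\Delta_i(E_iMF_i)-\Delta_i(E_iM)\Delta_i(MF_i)=\prod_{j\ne i}\Delta_j(M)^{-a_{ij}}.
\end{equation}
Indeed, the left side is the diagonal matrix coefficient of the highest vector $\ell_i\wedge F_i\ell_i$, which has weight $-\sum_{j\ne i}a_{ij}\co_j$.

\subsection{Opers}
An \emph{oper} is a class of rational forms $A=(\sum\psi_iF_i+v)\,dx$, with $\psi_i\ne0$ and $v$ valued in $\mathfrak b$, under the gauge transformations $A\mapsto b^{-1}Ab+b^{-1}db$. Here $b$ is a rational function with values in the Borel subgroup of the adjoint group.

Choose a real basis $p_1,\dots,p_r$ of the centralizer of $p_1$, homogeneous for $\operatorname{ad}\rho$ of degrees $1=\delta_1\le\dots\le\delta_r$. Every oper has a unique representative $(p_{-1}+\sum v_j(x)p_j)\,dx$. The \emph{canonical coefficients} $v_j$ are differential polynomials in $\psi_i^{\pm1}$ and $v$, and they are invariant also under local holomorphic gauge transformations. If $\delta_j>1$, then $v_j\,dx^{\delta_j+1}$ does not depend on the coordinate. See \cite[Section 1]{F2}.

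Let $\la$ be dominant. An oper has \emph{type $\la$ at $z\in\bP^1$} if it has a representative $(\sum\psi_iF_i+v)\,dt$, in a local coordinate $t$, with $\ord_z\psi_i=\la_i$ and $v$ regular at $z$. By \cite[Lemma 2.4]{F1} this holds if and only if the oper has a regular singularity at $z$, its residue is the Weyl orbit of $-\la-\rho$, and its local monodromy is trivial. (The formal gauge transformation of that lemma can be approximated by a rational one.) In particular, the type is unique.

Let $\mathring\bP_n$ be the space of $n$-tuples of distinct points of $\bP^1$. For $\bz\in\mathring\bP_n$, let $\Op_{\bLa,\bz}$ be the set of opers of type $\la^{(s)}$ at $z_s$ and of type $0$ at all other points of $\bP^1$.

\subsection{Bethe algebra}
For any $\bz\in\C^n$, let $V_{\bLa,\bz}$ be the space $V_\bLa$ on which the current of $a\in\g$ acts by $a(x)=\sum_sa^{(s)}/(x-z_s)$.

\begin{thm}[\cite{FFR,F2,R,L}]\label{bethe}
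There are noncommutative polynomials $S_1(x),\dots,S_r(x)$ in the currents and their derivatives, whose values commute with each other and with $\g$, such that the following holds whenever $z_1,\dots,z_n\in\C$ are distinct.
\begin{enumerate}
\item The joint eigenvalues of the $S_j(x)$ on $(V_{\bLa,\bz})^\g$ are exactly the tuples of canonical coefficients of the opers in $\Op_{\bLa,\bz}$.
\item Regard $\Op_{\bLa,\bz}$ as the subscheme cut out by the no-monodromy conditions in the affine space of opers with the prescribed residues. Then $(V_{\bLa,\bz})^\g$ is free of rank one over its algebra of functions, with $v_j(x)$ acting as $S_j(x)$.
\item If $\bz$ is real, the joint spectrum is simple and real.
\end{enumerate}
\end{thm}

Parts (1), (2), and the simplicity in (3) are \cite[Theorem 3.2, Corollaries 3.3 and 3.4]{R}. They are stated there for all singular vectors; the weight of a singular vector is recorded by the residue at infinity \cite{F2}. The eigenvalues in (3) are real because the $S_j(x)$ are defined over $\mathbb R$ and are symmetric for the tensor product of the Shapovalov forms \cite[Section 2]{L}.

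\section{The $\g$-stratification of Toda Grassmannian}\label{sec toda}

\subsection{Toda Grassmannian}
Fix an integer $e\ge1$ and a dominant weight $\mu\ne0$ with $e\mu\in Q$. The main case is $e=1$. Write $\la\preceq\kappa$ if $e(\kappa-\la)\in Q^+$, and set $\beta_i=\langle\mu+2\rho,\co_i\rangle$.

Consider tuples $X=(\sigma_1,\dots,\sigma_r;T_1,\dots,T_r)$ of nonzero polynomials $\sigma_i(x,y)$ and $T_i(x)$, each taken up to a scalar, such that
\[
\deg T_i\le\mu_i,\qquad \deg_x\sigma_i\le e\beta_i,\qquad \deg_y\sigma_i\le e\beta_{i^*},\qquad \sigma_i(x,x)=0.
\]
Put $\tau_i=\sigma_i^{1/e}$ and $u_i=\pa_x\pa_y\ln\tau_i$. The functions $u_i$ are rational. The \emph{Toda Grassmannian} $\Gr^e(\g,\mu)$ is the set of tuples with
\begin{equation}\label{toda}
u_i\propto T_i(x)\,T_{i^*}(y)\prod_{j=1}^r\tau_j^{-a_{ij}},\qquad i=1,\dots,r.
\end{equation}
We omit $e$ when $e=1$. The \emph{Wronski map} is
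\[
\Wr:\Gr^e(\g,\mu)\to\bP^{\mu_1}\times\dots\times\bP^{\mu_r},\qquad X\mapsto(T_1,\dots,T_r).
\]

We view $T_i$ and $\sigma_i$ as sections of $\mathcal O(\mu_i)$ on $\bP^1$ and of $\mathcal O(e\beta_i,e\beta_{i^*})$ on $\bP^1\times\bP^1$. For $z\in\bP^1$ put
\[
\mu(z)=\sum_i(\ord_zT_i)\,\omega_i,\qquad \la(z)=\mu(z)-\frac1e\sum_i(\ord_{x=z}\sigma_i)\,\alpha_i .
\]

\begin{lem}\label{basic}
The set $\Gr^e(\g,\mu)$ is a projective variety with an action of $\mathrm{SL}_2$ by changes of variable. At each of its points the following holds.
\begin{enumerate}
\item $\tau_i$ vanishes to order $h_i$ along the diagonal, and $u_i-h_i(x-y)^{-2}$ has no pole along the diagonal.
\item $\la(z)_i$ is the order of the form $u_i\,dx$ at $x=z$ for generic $y$. The weight $\la(z)$ is dominant and $\la(z)\preceq\mu(z)$. If $\mu(z)=0$, then $\la(z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\tau_i$ has order $k_i>0$ along the diagonal, then $u_i-k_i(x-y)^{-2}$ has no pole there. Thus $u_i\ne0$. So \eqref{toda} says that the two nonzero polynomials
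\[
(\sigma_i\,\pa_x\pa_y\sigma_i-\pa_x\sigma_i\,\pa_y\sigma_i)^e,\qquad (T_i(x)T_{i^*}(y))^e\,\sigma_i^{2e-2}\prod_{j\ne i}\sigma_j^{-a_{ij}}
\]
are linearly dependent. This is a closed condition. Since $\mu_i-\sum_ja_{ij}\beta_j=-2$, both sides of \eqref{toda} transform under $\mathrm{SL}_2$ as coefficients of $dx\,dy$.

Orders along the diagonal in \eqref{toda} give $\sum_ja_{ij}k_j=2$, so $k_i=h_i$. Orders along $x=z$ give the first claim of (2). The function $\pa_y\ln\sigma_i$ has no pole along $x=z$, so $\la(z)_i\in\Z_{\ge0}$. Finally, a dominant weight $\preceq0$ is zero.
\end{proof}

\subsection{The strata}
A \emph{label} of length $n$ is a pair of sequences of dominant weights $\bLa=(\la^{(1)},\dots,\la^{(n)})$, $\bmu=(\mu^{(1)},\dots,\mu^{(n)})$ such that
\[
\mu^{(s)}\ne0,\qquad \la^{(s)}\preceq\mu^{(s)},\qquad \textstyle\sum_s\mu^{(s)}=\mu .
\]
Labels are taken up to simultaneous permutations, and there are finitely many of them. A label is \emph{nontrivial} if $(V_\bLa)^\g\ne0$. Let $\mathfrak S$ be the group of permutations that fix both $\bLa$ and $\bmu$.

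For $\bz\in\mathring\bP_n$, let $\Omega_{\bLa,\bmu,\bz}$ be the set of points with $\la(z_s)=\la^{(s)}$ and $\mu(z_s)=\mu^{(s)}$ for all $s$. The \emph{stratum} $\Omega_{\bLa,\bmu}$ is the union of these sets over all $\bz$.

Let $(\bm\Xi,\bm\kappa)$ be a label of length $l$. We write $(\bm\Xi,\bm\kappa)\le(\bLa,\bmu)$ if $\{1,\dots,n\}$ has a partition into sets $I_1,\dots,I_l$ with
\begin{equation}\label{order}
\kappa^{(a)}=\sum_{s\in I_a}\mu^{(s)},\qquad \Hom_\g\Big(V_{\xi^{(a)}},\bigotimes_{s\in I_a}V_{\la^{(s)}}\Big)\ne0,\qquad a=1,\dots,l.
\end{equation}
By a ramified covering we mean a proper open surjection with finite fibers. Its degree is the size of a generic fiber.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra. Then $\Gr^e(\g,\mu)$ is the disjoint union of the strata with nontrivial labels. For each nontrivial label $(\bLa,\bmu)$ of length $n$ the following holds.
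\begin{enumerate}
\item The stratum $\Omega_{\bLa,\bmu}$ is a locally closed subvariety of pure dimension $n$. It is a ramified covering of $\mathring\bP_n/\mathfrak S$ of degree $\dim(V_\bLa)^\g$.
\item If all $z_s$ lie in $\mathbb R\bP^1$, then the covering is unramified over $\bz$ and all points of the fiber are real.
\item The closure of the stratum is
\[
\overline\Omega_{\bLa,\bmu}=\bigsqcup_{\text{nontrivial }(\bm\Xi,\bm\kappa)\le(\bLa,\bmu)}\Omega_{\bm\Xi,\bm\kappa}.
\]
\item This closure is connected and simply connected.
\end{enumerate}
\end{thm}

Theorem \ref{main} is proved in Section \ref{proof main}.

\subsection{The Wronski map}
The product $\prod\bP^{\mu_i}$ is stratified by the multiplicities $\bmu$ of the roots. By definition, the preimage of such a stratum is the union of the $\Omega_{\bLa,\bmu}$ with this $\bmu$. Let $W_i$ be the direct sum of the modules $V_\la$ over all dominant $\la\preceq\omega_i$.

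\begin{thm}\label{wronski}
The Wronski map is finite. If $e=1$, then $\Gr(\g,\mu)$ has pure dimension $\sum\mu_i$, and $\Wr$ is surjective of degree $\dim(\bigotimes_iW_i^{\otimes\mu_i})^\g$.
\end{thm}

\begin{eg}
Let $\g$ be of type E$_7$, let $V_{\omega_7}$ be the module of dimension $56$, and let $\mu=4\omega_7$. We have $V_{\omega_7}^{\otimes2}=V_{2\omega_7}\oplus V_{\omega_6}\oplus V_{\omega_1}\oplus V_0$. So $\Gr(\g,\mu)$ is a ramified covering of $\bP^4$ of degree $4$. It has one stratum of dimension $4$, four of dimension $3$, five of dimension $2$, and one of dimension $1$.
\end{eg}

Smoothness of the strata cannot be added to Theorem \ref{main}.

\begin{prop}\label{singular}
Let $\g\ne\sln_2$, $n>2\delta_r$, and $\bLa=(\rho,\dots,\rho,(n-2)\rho)$, with $n$ copies of $\rho$. For every label $(\bLa,\bmu)$, the stratum $\Omega_{\bLa,\bmu}$ has two irreducible components that meet.
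\end{prop}

Theorem \ref{wronski} and Proposition \ref{singular} are proved in Sections \ref{proof main} and \ref{proof singular}.

\section{Geometry and topology of self-dual Grassmannian}\label{sec sgr}

Let $N\ge2$ and $m=d-N\ge1$. For $X\in\Gr(N,d)$, let $X^\vee$ be the space of Wronskians of $N-1$ elements of $X$. The space $X$ is \emph{self-dual} if $X^\vee=\gamma X$ for some rational function $\gamma$. Such spaces form the variety $\sGr(N,d)$. Its \emph{reduced Wronski map} takes $X$ to $\Wr(X)^{1/r}$ for $N=2r$ and to $\Wr(X)^{1/N}$ for $N=2r+1$.

The orders of the elements of $X$ at a point $z$ are $\pi_N,\pi_{N-1}+1,\dots,\pi_1+N-1$ for a partition $\pi=\pi(z)$. The strata of \cite{LMV} are obtained by fixing the unordered collection of nonzero partitions $\pi(z)$, $z\in\bP^1$.

\begin{thm}\label{classical}
There are isomorphisms of varieties
\begin{gather*}
\Gr(N,d)\cong\Gr(\sln_N,Nm\,\omega_1),\\
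\sGr(2r,d)\cong\Gr(\mathfrak{so}_{2r+1},2m\,\omega_r),\qquad \sGr(2r+1,d)\cong\Gr^2(\mathfrak{sp}_{2r},m\,\omega_r).
\end{gather*}
They identify the strata of \cite{LMV} with those of Theorem \ref{main}, and the (reduced) Wronski map with $\Wr$.
\end{thm}

The \emph{rank} of a polynomial $K(x,y)$ is the rank of its matrix of coefficients. Let
\[
\mathcal L=\{(x-y)^{N-1}F(x,y)\ :\ F(x,y)=F(y,x),\ \deg_xF\le m\}.
\]
This is a space of $d\times d$ matrices, of dimension $\binom{m+2}2$. The matrices are skew-symmetric for even $N$ and symmetric for odd $N$.

\begin{thm}\label{pfaff}
The variety $\sGr(N,d)$ is isomorphic to the variety of elements of $\bP(\mathcal L)$ of rank at most $N$. For $N=2r$ the following holds.
\begin{enumerate}
\item Its homogeneous ideal is generated by the Pfaffians of order $2r+2$.
\item It is an arithmetically Gorenstein local complete intersection with canonical sheaf $\mathcal O((r-2)m-r-1)$. The reduced Wronski map is flat.
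\item It is smooth if and only if $r=1$ or $m=1$.
\end{enumerate}
\end{thm}

For $N=2r$ put $\Gamma=\mathrm{GSp}_{2r}$ and $D=2m$. For $N=2r+1$ put $\Gamma=\mathrm{SO}_{2r+1}\times\C^*$ and $D=m$. Then $D=\dim\sGr(N,d)$ by \cite{LMV}.

\begin{thm}\label{topology}
There is a map from $\sGr(N,d)$ to the classifying space $B\Gamma$ that is bijective on $\pi_k$ for $k<D$ and surjective on $\pi_D$. Hence $H^k(\sGr(N,d),\Z)\cong H^k(B\Gamma,\Z)$ for $k<D$. In this range the Betti numbers are the coefficients of $(1-q^2)^{-1}\prod_{i=1}^r(1-q^{4i})^{-1}$.
\end{thm}

These three theorems are proved in Sections \ref{proof classical} and \ref{proof pfaff}.

\section{Opers and Toda equations}\label{sec oper}

\subsection{The oper of a point}

\begin{lem}\label{oper}
Let $X\in\Gr^e(\g,\mu)$. The oper $\chi(X)$ represented by $\sum_iu_i(x,y)F_i\,dx$, for generic $y$, does not depend on $y$. It has type $\la(z)$ at every $z\in\bP^1$. For $x_0\in\C$, its canonical coefficients $v_j(x_0)$ are regular functions of $X$ on the open set where $\mu(x_0)=0$.
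\end{lem}

\begin{proof}
By \eqref{toda}, $\pa_x\pa_y\ln u_i=-\sum_ja_{ij}u_j$. Put
\[
a=\sum u_iF_i,\qquad c=\sum(\pa_y\ln u_i)\,\omega_i-\sum E_i .
\]
Then $\pa_xc=-\sum u_j\alpha_j$ and $[a,c]=\pa_ya+\sum u_j\alpha_j$. Thus $\pa_ya=\pa_xc+[a,c]$ is an infinitesimal gauge transformation of $a\,dx$, since $c$ takes values in $\mathfrak b$. Hence $\pa_yv_j=0$.

The type is given by Lemma \ref{basic}(2). If $\mu(x_0)=0$, the same lemma lets us choose $y_0$ so that no $\sigma_i$ and no $u_i$ vanishes at $(x_0,y_0)$. For all points near $X$, the number $v_j(x_0)$ is the value at $(x_0,y_0)$ of a fixed differential polynomial in the $u_i^{\pm1}$.
\end{proof}

\begin{lem}\label{inj}
A point $X$ is determined by $\Wr(X)$ and $\chi(X)$.
\end{lem}

\begin{proof}
Fix a generic $y$ and put $t=x-y$. Apply to $\sum u_iF_i\,dx$ the torus-valued gauge transformation $b$ with $\ca_i(b)=1/(tu_i)$. By Lemma \ref{basic}(1) we get $C\,dt/t$, where
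\[
C=p_{-1}-t\sum_i\pa_t\ln(tu_i)\,\omega_i=p_{-1}+\rho+O(t).
\]
Let $\tilde C$ come from a second point with the same $\Wr$ and the same oper. The gauge transformation from $C\,dt/t$ to $\tilde C\,dt/t$ is unipotent, because the coefficients of the $F_i$ agree. In the adjoint representation write it as $1+M$, where $M$ has only components of positive degree for $\operatorname{ad}\rho$. Then
\[
tM'+CM-M\tilde C=\tilde C-C .
\]
The right side has degree $0$ and is $O(t)$.

Suppose that $M=t^kM_0+O(t^{k+1})$ with $M_0\ne0$. Then $kM_0+[p_{-1}+\rho,M_0]$ has degree $0$, and it vanishes if $k\le0$. If $k\ge0$, the top component of $M_0$, of some degree $\delta>0$, is killed by $k+\delta$, which is absurd. If $k<0$, the bottom component of $M_0$ commutes with $p_{-1}$. This is also absurd, since $p_{-1}$ is injective in positive degrees of any finite-dimensional $\sln_2$-module.

So $M=0$ and $C=\tilde C$. Then $u_i/\tilde u_i$ does not depend on $x$, and it equals $1$ by Lemma \ref{basic}(1). Since the Cartan matrix is invertible, \eqref{toda} gives $\sigma_i\propto\tilde\sigma_i$.
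\end{proof}

\subsection{The point of an oper}

\begin{thm}\label{bij}
For every label $(\bLa,\bmu)$ and every $\bz\in\mathring\bP_n$, the map $\chi:\Omega_{\bLa,\bmu,\bz}\to\Op_{\bLa,\bz}$ is a bijection.
\end{thm}

\begin{proof}
Only surjectivity remains. Using $\mathrm{SL}_2$, assume that all $z_s$ are finite. Put $T_i=\prod_s(x-z_s)^{\mu^{(s)}_i}$ and $\nu^{(s)}=\mu^{(s)}-\la^{(s)}$. Represent a given oper by $A=(\sum T_iF_i+v)\,dx$. A unipotent gauge transformation removes the Cartan part of $v$, so we take $v$ with values in $\mathfrak n$. Let $g(x)\in G$ be a local solution of $g^{-1}dg=A$, and put $\phi_i=g\ell_i$.

Let $w\in\bP^1$, with local coordinate $t$. Take a representative $(\sum\psi_iF_i+\tilde v)\,dt$ that exhibits the type at $w$. It is regular at $w$. So every branch of $g$ near $w$ equals $g_wb$, where $g_w$ is a holomorphic map to $G$ and $b$ is a lift of a rational gauge transformation. The torus part $\theta$ of $b$ satisfies $\ca_i(\theta)=T_i\,dx/(\psi_i\,dt)$. Therefore $\phi_i=\co_i(\theta)g_w\ell_i$ is the product of $t^{\langle\nu,\co_i\rangle}$ and a holomorphic function. Here $\nu=\nu^{(s)}$ at $z_s$, $\nu=-\mu-2\rho$ at $\infty$, and $\nu=0$ elsewhere. Since $\C$ is simply connected, we get
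\begin{equation}\label{phi}
\phi_i(x)=\prod_s(x-z_s)^{\langle\nu^{(s)},\co_i\rangle}\cdot(\text{a polynomial with values in }L_i),
\end{equation}
and $\phi_i=O(x^{\beta_i})$ at infinity.

Let $\bar w_0\in G$ represent $w_0$. Define
\[
M(x,y)=\bar w_0^{-1}g(y)^{-1}g(x),\qquad \tau_i=\Delta_i(M).
\]
The functional that takes the coefficient of the lowest vector of $L_i$ is a highest vector of $L_i^*\cong L_{i^*}$. Hence
\begin{equation}\label{pairing}
\tau_i(x,y)\propto\big(\phi_{i^*}(y),\phi_i(x)\big)
\end{equation}
for the invariant pairing. Since $e\nu^{(s)}\in Q^+$, formula \eqref{phi} shows that $\sigma_i=\tau_i^e$ is a polynomial within the required degree bounds.

The lowest vector of $L_i$ lies $h_i$ steps below $\ell_i$. So, for generic $y$, the Taylor series of $\tau_i$ at $x=y$ has no terms of order less than $h_i$. The coefficient of $(x-y)^{h_i}$ is given by $(\sum T_j(y)F_j)^{h_i}\ell_i/h_i!$, which is nonzero by $\sln_2$-theory. Thus $\sigma_i\ne0$ and $\sigma_i(x,x)=0$.

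Next, $\pa_xM\,\ell_i=T_i(x)MF_i\ell_i$. Conjugation by $\bar w_0^{-1}$ takes $F_{j^*}$ to a multiple of $E_j$ and $\mathfrak n$ to the opposite nilradical. So, inside $\Delta_i$, the derivative $\pa_y$ acts as left multiplication by $c_iT_{i^*}(y)E_i$ with a constant $c_i\ne0$. Now \eqref{minors} gives \eqref{toda}, and we have obtained a point $X$ of $\Gr^e(\g,\mu)$.

For generic $(x,y)$ take the Gauss decomposition $M=n_-b$. The torus part $\theta$ of $b$ has $\co_j(\theta)=\tau_j$. For fixed $y$ we have $M^{-1}dM=A$, so $n_-^{-1}dn_-$ is the gauge transform of $A$ by $b^{-1}$. It takes values in the opposite nilradical, so it equals $\sum_iT_i\prod_j\tau_j^{-a_{ij}}F_i\,dx$. By \eqref{toda} this form is conjugate to $\sum u_iF_i\,dx$ by a torus element independent of $x$. Hence $\chi(X)$ is the given oper. By Lemma \ref{oper} and the uniqueness of the type, $X\in\Omega_{\bLa,\bmu,\bz}$.
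\end{proof}

Formulas \eqref{phi} and \eqref{pairing} have the following consequence.

\begin{cor}\label{sym}
At every point of $\Gr^e(\g,\mu)$ we have $\sigma_i(y,x)\propto\sigma_{i^*}(x,y)$. If $\co_i$ lies in the coroot lattice of $\g$, then $\tau_i$ is a polynomial. \qed
\end{cor}

\section{Proof of main theorems}\label{sec proof}

\subsection{Proof of Theorems \ref{main} and \ref{wronski}}\label{proof main}
By Lemma \ref{basic} every point lies in exactly one stratum. For $\bz\in\mathring\bP_n\cap\C^n$, Theorems \ref{bethe} and \ref{bij} identify $\Omega_{\bLa,\bmu,\bz}$ with the joint spectrum on $(V_{\bLa,\bz})^\g$. Using $\mathrm{SL}_2$, we conclude for all $\bz\in\mathring\bP_n$ that this set has at most $\dim(V_\bLa)^\g$ points, and that it is nonempty if and only if the label is nontrivial. For real $\bz$ it has exactly $\dim(V_\bLa)^\g$ points. They are real by Lemma \ref{inj}, since their $T_i$ and their opers are real.

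\smallskip
\emph{Limits.} Fix a nontrivial label. Let $\bz^k\in\mathring\bP_n\cap\C^n$ converge to an arbitrary $\bz\in\C^n$. Multiplied by a large power of $\prod(x-z_s)$, the operators $S_j(x)$ on $(V_{\bLa,\bz})^\g$ become polynomials in $x$ and $\bz$. Their coefficients in $x$ are finitely many commuting matrices that depend continuously on $\bz\in\C^n$. So their joint spectrum depends continuously on $\bz$. Convergence of eigenvalues below refers to these coefficients.

We claim the following.
\begin{itemize}
\item[$(*)$] If $X_k\in\Omega_{\bLa,\bmu,\bz^k}$ and the eigenvalues $\chi(X_k)$ converge to $\chi$, then $X_k$ converges to the unique point with oper $\chi$ and with $T_i=\prod_s(x-z_s)^{\mu_i^{(s)}}$.
\end{itemize}
Indeed, every limit point of $(X_k)$ has these $T_i$, and it has oper $\chi$ by Lemma \ref{oper}. By Lemma \ref{inj} there is at most one such point. Since $\Gr^e(\g,\mu)$ is compact, the sequence converges to it.

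Let $\bm w=(w_1,\dots,w_l)$ list the distinct coordinates of $\bz$, and put $I_a=\{s:z_s=w_a\}$. As a module over the currents,
\[
V_{\bLa,\bz}=\bigoplus_{\bm\Xi}\ \bigotimes_{a=1}^l\Hom_\g\Big(V_{\xi^{(a)}},\bigotimes_{s\in I_a}V_{\la^{(s)}}\Big)\otimes V_{\bm\Xi,\bm w}.
\]
For each nonzero summand we have $\xi^{(a)}\preceq\sum_{s\in I_a}\la^{(s)}\preceq\kappa^{(a)}$, where $\kappa^{(a)}$ is as in \eqref{order}. So $(\bm\Xi,\bm\kappa)$ is a label. By Theorems \ref{bethe} and \ref{bij}, the joint spectrum on $(V_{\bLa,\bz})^\g$ is identified by $\chi$ with
\begin{equation}\label{fiber}
\bigsqcup_{\bm\Xi}\Omega_{\bm\Xi,\bm\kappa,\bm w},\qquad \bm\Xi\text{ satisfying \eqref{order} for }I_1,\dots,I_l .
\end{equation}
Together with $(*)$ and the continuity of the spectrum, this has two consequences. Every limit point of a sequence $X_k\in\Omega_{\bLa,\bmu,\bz^k}$ lies in \eqref{fiber}. Conversely, every point of \eqref{fiber} is the limit of such a sequence.

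\smallskip
\emph{Parts (1)--(3).} Let $Z^\circ$ be the set of pairs $(\bz,X)$ with $\bz\in\mathring\bP_n$ and $X\in\Omega_{\bLa,\bmu,\bz}$. Let $Z$ be its closure in $(\bP^1)^n\times\Gr^e(\g,\mu)$. Since $Z^\circ$ is constructible, $Z$ is a projective variety. We have shown that its fiber over $\bz\in\C^n$ is \eqref{fiber}. By equivariance this holds for all $\bz\in(\bP^1)^n$.

The image of $Z$ in $\Gr^e(\g,\mu)$ is $\overline\Omega_{\bLa,\bmu}$, which proves (3). The stratum is the open part of its closure where the $T_i$ have $n$ distinct roots in total.

The part of $Z$ over $\mathring\bP_n$ is $Z^\circ$. So $Z^\circ\to\mathring\bP_n$ is proper, and it is open by the converse statement above. Its fibers are finite and nonempty, so $Z^\circ$ has pure dimension $n$. Real configurations are Zariski dense, so the degree is $\dim(V_\bLa)^\g$. No fiber is larger than a real one. By openness, the map is therefore an unramified covering near every real $\bz$. Finally, $Z^\circ\to\Omega_{\bLa,\bmu}$ is proper and its fibers are the $\mathfrak S$-orbits. This proves (1) and (2).

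\smallskip
\emph{Part (4).} Let $Y=\overline\Omega_{\bLa,\bmu}$. For $w\in\bP^1$ there is exactly one point $X_w$ with $\mu(w)=\mu$, since $(V_\la)^\g\ne0$ only for $\la=0$. Let $U_z\subset Y$ be the open set where $\mu(z)=0$. For $w\ne z$, take the one-parameter subgroup of $\mathrm{SL}_2$ that fixes $z$ and contracts $\bP^1\setminus\{z\}$ to $w$. Since $\Wr$ is proper and equivariant, it contracts $U_z$ to $X_w$. Thus $U_z$ is contractible.

Every irreducible component of $Y$ is $\mathrm{SL}_2$-invariant, so it meets $U_z$ and contains all the points $X_w$. Hence all intersections $U_z\cap U_{z'}$ are path connected. The sets $U_z$ with $z\ne0$ cover $Y$ and contain $X_0$. Van Kampen's theorem gives (4). This proves Theorem \ref{main}.

\smallskip
\emph{The Wronski map.} It is projective with finite fibers, hence finite. Let $e=1$, and let $\xi\preceq\kappa=\omega_{i_1}+\dots+\omega_{i_p}$ with $\xi$ dominant. Then $\xi$ is a weight of $V_\kappa$. So $\xi=\gamma_1+\dots+\gamma_p$, where $\gamma_k$ is a weight of $V_{\omega_{i_k}}$. Let $\la^{(k)}\preceq\omega_{i_k}$ be the dominant conjugate of $\gamma_k$.

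By the PRV theorem of Kumar and Mathieu \cite{K,M}, the tensor product of irreducible modules with extremal weights $\gamma$ and $\gamma'$ contains the irreducible module with extremal weight $\gamma+\gamma'$. By induction, $V_\xi\subset\bigotimes V_{\la^{(k)}}$. So every nontrivial label lies below a nontrivial label in which all $\mu^{(s)}$ are fundamental.

By Theorem \ref{main}, the variety $\Gr(\g,\mu)$ has pure dimension $\sum\mu_i$. It is nonempty, as it contains $X_0$, so $\Wr$ is surjective. The degree is obtained by adding up the sizes of the sets $\Omega_{\bLa,\bmu,\bz}$ over a generic tuple $(T_i)$. \qed

\subsection{Proof of Proposition \ref{singular}}\label{proof singular}
Put $\delta=\delta_r\ge2$ and $f=(x^n+n-1)/x$. The critical points of $f$ are the $n$-th roots of unity, which are simple, and $\infty$, of order $n-2$. Let $\bz$ be this configuration. The oper $p_{-1}\,df$ lies in $\Op_{\bLa,\bz}$. Let $X$ be the corresponding point of the stratum. We construct a first order deformation of this oper that changes $v_r$.

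Near $x=1$ write $f=f(1)+t^2$. Choose a nonzero linear combination $\eta$ of the $\delta+1$ functions $x^{kn-2\delta}$, $0\le k\le\delta$, whose coefficients at $t,t^3,\dots,t^{2\delta-1}$ vanish. If $\zeta^n=1$, then $f(\zeta x)=\zeta^{-1}f(x)$ and $\eta(\zeta x)=\zeta^{-2\delta}\eta(x)$. So the same coefficients vanish at all roots of unity. Put
\[
\varphi=(\pa_f^{2\delta+1}\eta)\,(df)^{\delta+1}.
\]

If $\varphi=0$, then $\eta$ is a polynomial in $f$ of degree at most $2\delta<n$. By the symmetry, $\eta\propto f^{2\delta}$. This contradicts $\eta=O(x^{(n-2)\delta})$ at infinity. So $\varphi\ne0$.

At a root of unity, even powers of $t$ in $\eta$ give no pole of $\varphi$, and an odd power $t^k$ with $k\ge2\delta+1$ gives a multiple of $t^{k-3\delta-1}dt^{\delta+1}$. At $x=0$ we have $\eta=O(f^{2\delta})$, so $\pa_f^{2\delta+1}\eta=O(f^{-2\delta-2})$ and $\varphi$ is regular. At infinity $\varphi=O(x^{-2\delta-1})\,dx^{\delta+1}$, which is at most a simple pole. Thus $\varphi$ has poles only at $\bz$, of order at most $\delta$.

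Over $\C[\varepsilon]/(\varepsilon^2)$ consider the oper $(p_{-1}+\varepsilon(\pa_f^{2\delta+1}\eta)p_r)\,df$. By the bound on the poles, it has the same residues as $p_{-1}\,df$. The rational function $c=\sum_{k=0}^{2\delta}(\pa_f^{2\delta-k}\eta)(-\operatorname{ad}p_{-1})^kp_r$ satisfies
\[
\pa_fc+[p_{-1},c]=(\pa_f^{2\delta+1}\eta)\,p_r .
\]
So the deformed connection is obtained from the original one by the single-valued transformation $1+\varepsilon c$, and it has no monodromy.

Move $\bz$ into $\C^{n+1}$. By Theorem \ref{bethe}(2), $S_r(x)$ is nonzero on the generalized eigenspace of $\chi(X)$. For $\bz'$ near $\bz$ it remains nonzero on the sum of the generalized eigenspaces with nearby eigenvalues. For generic $\bz'$ the spectrum is simple. By $(*)$, the point $X$ is therefore a limit of points of the stratum with $v_r\ne0$.

On the other hand, $\chi(X)$ comes from an $\sln_2$-oper through the principal embedding, which turns type $k\omega_1$ into type $k\rho$. By Theorem \ref{bethe}(1) for $\sln_2$ and the continuity of the spectrum, this $\sln_2$-oper deforms with $\bz$. By $(*)$, the closed subset $v_r\equiv0$ of the stratum has the full dimension $n+1$ at $X$. So $X$ lies on a component on which $v_r$ vanishes and on a component on which it does not. \qed

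\subsection{Proof of Theorem \ref{classical}}\label{proof classical}
For a polynomial $K(x,y)\ne0$, let $X_K$ be the span of the polynomials $K(\cdot,y)$. Its dimension is the rank of $K$. Put $K_0=1$ and $K_i=\det(\pa_x^a\pa_y^bK)_{a,b=0}^{i-1}$. When $K_i\ne0$, the Desnanot--Jacobi identity reads
\begin{equation}\label{jacobi}
K_{i-1}K_{i+1}=K_i^2\,\pa_x\pa_y\ln K_i .
\end{equation}

Write $K=\sum q_a(x)w_a(y)$ with $(q_a)$ a basis of $X_K$. By the Cauchy--Binet formula,
\begin{equation}\label{cb}
K_i=\sum_{|I|=i}\Wr(q_I)(x)\,\Wr(w_I)(y).
\end{equation}
If the $q_a$ have distinct orders at $z$, exactly one term has the smallest order at $x=z$. So $K_i\ne0$ if and only if $i\le\operatorname{rank}K$. If the rank is $N$ and $\pi$ is the partition of $X_K$ at $z$, we also get $\ord_{x=z}K_i=\pi_N+\dots+\pi_{N+1-i}$. Hence
\begin{equation}\label{labels}
\ord_{x=z}\pa_x\pa_y\ln K_i=\pi_{N-i}-\pi_{N+1-i},\qquad 0<i<N.
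\end{equation}

For $X\in\Gr(N,d)$, let $\bm q$ be a column formed by a basis of $X$. Put
\[
C_X=\det\big(\bm q(x),\bm q(y),\bm q'(y),\dots,\bm q^{(N-2)}(y)\big)\in X\otimes X^\vee .
\]

\begin{lem}\label{kernel}
Let $K\ne0$ be divisible by $(x-y)^{N-1}$. Then its rank is at least $N$. If the rank is $N$, then $K=c(y)C_{X_K}$ for a rational function $c$.

The map $K\mapsto X_K$ is an isomorphism from the variety of elements of $\bP(\mathcal L)$ of rank at most $N$ onto $\sGr(N,d)$.
\end{lem}

\begin{proof}
At a generic point $y$, the elements of $X_K$ have orders $0,1,\dots,\dim X_K-1$, and the element of the highest order is unique up to a scalar. This gives the first two claims.

If $K\in\mathcal L$ has rank $N$ and $X=X_K$, then $K\in X\otimes X$. So $X=cX^\vee$ is self-dual. Conversely, let $X^\vee=\gamma X$. Then $K=C_X/\gamma(y)$ lies in $X\otimes X$ and vanishes on the diagonal to order exactly $N-1$. Any other nonzero element of $X\otimes X$ divisible by $(x-y)^{N-1}$ is $c(y)K$ with $cX=X$, so $c$ is constant. In particular $K(y,x)\propto K(x,y)$, and the order on the diagonal gives $K\in\mathcal L$. The two maps are given by the image and the kernel of linear maps of constant rank, so they are morphisms.
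\end{proof}

\emph{Type A.} For $X\in\Gr(N,d)$ and $0\le j\le N$ put
\[
\tau_j=\det\big(\bm q(x),\dots,\bm q^{(N-j-1)}(x),\bm q(y),\dots,\bm q^{(j-1)}(y)\big).
\]
Then $\tau_0$ and $\tau_N$ are the Wronskian of $X$ in $x$ and in $y$. The three-term Pl\"ucker relation gives \eqref{toda} with $T_1=\Wr(X)$ and the other $T_i$ equal to $1$. The degree bounds hold because $\beta_{N-i}=i(d-i)$.

Conversely, given a point of $\Gr(\sln_N,Nm\,\omega_1)$, put $K=\tau_{N-1}$. By \eqref{toda} and \eqref{jacobi},
\[
K_i\propto T_1(y)^{i-1}\tau_{N-i}\quad(0<i<N),\qquad K_N\propto T_1(x)T_1(y)^{N-1},\qquad K_{N+1}=0.
\]
So $X=X_K$ lies in $\Gr(N,d)$ and has Wronskian $T_1$. Since $h_{N-1}=N-1$, Lemma \ref{kernel} gives $K=c(y)C_X$. Comparing $K_N$ with $(C_X)_N$, we see that $c$ is constant. The two constructions are thus inverse morphisms.

\smallskip
\emph{Types B and C.} Let $K$ have rank at least $N$, and let $f(x)\ne0$ be a polynomial. Consider the relations
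\begin{equation}\label{reflect}
K_{N-i}\propto\big(f(x)f(y)\big)^{N/2-i}K_i,\qquad 0\le i\le N.
\end{equation}
By \eqref{jacobi}, any two consecutive relations imply all the others.

Let $K=(x-y)^{N-1}F\in\mathcal L$ correspond to a self-dual space $X$, and put $f(x)=F(x,x)$. On the diagonal the matrix defining $K_N$ is antitriangular, so $K_N(x,x)\propto f^N$. By \eqref{cb}, $\Wr(X)\propto f^{N/2}$ and \eqref{reflect} holds for $i=0$. From $K\propto C_X/\gamma(y)$ we get $\gamma\propto\Wr(X)/f\propto f^{N/2-1}$.

By \eqref{jacobi} and induction, $K_i$ has order $i(N-i)$ along the diagonal. By \eqref{cb}, $K_{N-1}/(\gamma(x)\gamma(y))$ lies in $X\otimes X$. It is divisible by $(x-y)^{N-1}$, so it is proportional to $K$. This is \eqref{reflect} for $i=1$, and hence all the relations hold.

Put $\tau_i=K_i$ and $T_i=1$ for $i<r$, and
\[
\tau_r=K_r,\ \ T_r=f\quad\text{if }N=2r;\qquad \tau_r^2=K_r,\ \ T_r^2=f\quad\text{if }N=2r+1.
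\]
In the odd case $f$ is a square because $f^N$ is. In both cases $T_r$ is the reduced Wronskian. The equations \eqref{toda} with $i<r$ are \eqref{jacobi}. The last equation is \eqref{jacobi} combined with
\begin{equation}\label{last}
K_{r+1}\propto T_r(x)T_r(y)K_{N-r-1},
\end{equation}
which is one of the relations \eqref{reflect}. The required degree bounds say that $K_i$ has degree at most $i(d-i)$ in each variable, and they follow from \eqref{cb}. So we get a point of the Toda Grassmannian.

Conversely, take a point of the Toda Grassmannian and put $K=\tau_1$, or $K=\sigma_1$ if $N=3$. By Lemma \ref{basic}(1) and Corollary \ref{sym}, $K\in\mathcal L$. The equations \eqref{toda} and \eqref{jacobi} show that the $\tau_i$ are expressed through the $K_i$ as above and that \eqref{last} holds. Put $f=T_r^e$. Then \eqref{reflect} holds for $i=r-1,r$ if $N=2r$, and for $i=r,r+1$ if $N=2r+1$. So it holds for $i=0$. Therefore $K_{N+1}=0$, the rank of $K$ is $N$, and $\Wr(X_K)\propto f^{N/2}$.

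The two constructions are inverse to each other. They are morphisms, because squaring polynomials is a closed embedding of projective spaces.

\smallskip
In all three cases $\mu(z)$ records the order $|\pi(z)|$ of the Wronskian. By \eqref{labels}, together with \eqref{reflect} in types B and C, the weight $\la(z)$ records the differences of consecutive parts of $\pi(z)$. So $\pi(z)$ and $(\la(z),\mu(z))$ determine each other, and the strata agree. \qed

\subsection{Proof of Theorems \ref{pfaff} and \ref{topology}}\label{proof pfaff}
Work in the projective space of skew-symmetric $d\times d$ matrices if $N$ is even, and of symmetric ones if $N$ is odd. Let $U$ be the locus of rank exactly $N$. It is smooth and connected, of codimension $\binom m2$ or $\binom{m+1}2$ respectively. By Lemma \ref{kernel},
\[
\sGr(N,d)\cong\overline U\cap\bP(\mathcal L)=U\cap\bP(\mathcal L).
\]
If $c$ is the codimension of $\mathcal L$, then $\dim U-c=D$ in both cases.

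\smallskip
\emph{Geometry.} Let $N=2r$. The ideal of $\overline U$ is generated by the Pfaffians of order $2r+2$, and its homogeneous coordinate ring is Gorenstein \cite{KL}. By \cite{GK},
\begin{equation}\label{degree}
\deg\overline U=\prod_{1\le i\le j\le m-1}\frac{2r+i+j}{i+j}.
\end{equation}
Let $Y$ be the scheme-theoretic intersection $\overline U\cap\bP(\mathcal L)$. By Theorems \ref{wronski} and \ref{classical} it has the expected dimension $2m$. So the linear forms defining $\mathcal L$ form a regular sequence in the coordinate ring of $\overline U$, and the quotient ring is Gorenstein. Since $Y\subset U$, the scheme $Y$ is a local complete intersection.

The reduced Wronski map $(x-y)^{N-1}F\mapsto F(x,x)$ is a finite linear projection $Y\to\bP^{2m}$. It is flat because $Y$ is Cohen--Macaulay, and its fibers have length \eqref{degree}.

By Theorem \ref{wronski}, a generic fiber has $\dim(V_{\omega_r}^{\otimes2m})^\g$ distinct points. Since $\omega_r$ is minuscule, this is the number of walks from $0$ to $0$ in the dominant chamber with $2m$ steps $(\pm\frac12,\dots,\pm\frac12)$. Such a walk is an $r$-tuple of noncrossing Dyck paths of length $2m$, and the number of these is \eqref{degree} by \cite{SV}. So a generic fiber is reduced. The quotient ring is then generically reduced and Cohen--Macaulay, hence reduced. This proves (1).

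The variety $U$ is open in the bundle $\bP(\Lambda^2\mathcal X)$, where $\mathcal X$ is the tautological bundle of $\Gr(N,d)$. On $U$ the Pfaffian identifies $\det\mathcal X$ with $\mathcal O(-r)$. So the relative canonical bundle is trivial on $U$, and $\omega_U=(\det\mathcal X)^d=\mathcal O(-rd)$. By adjunction $\omega_Y=\mathcal O(c-rd)$, where
\[
c-rd=\tbinom d2-\tbinom{m+2}2-rd=(r-2)m-r-1.
\]
This proves (2).

For $r=1$ we have $Y=\Gr(2,d)$, and for $m=1$ we have $Y=\bP^2$. Let $r,m\ge2$ and $K=(xy)^m(x-y)^{N-1}\in Y$. The tangent space at $K$ to the cone over $U$ is spanned by the polynomials $q(x)w(y)-w(x)q(y)$ with $q\in X_K$. The coefficient of $x^0y^1$ vanishes on this space, since $m\ge2$. It also vanishes on $\mathcal L$, since $N\ge4$. So the intersection is not transversal at $K$, and the reduced scheme $Y$ is singular there. This proves (3).

\smallskip
\emph{Topology.} We use the Lefschetz theorem of Goresky and MacPherson \cite[Part II, Section 1.2]{GM}. It applies to a smooth connected locally closed subvariety $U$ of a projective space and to any linear subspace of codimension $c$. If $U_\epsilon$ is the part of $U$ within a small distance $\epsilon$ of the subspace, then the pair $(U,U_\epsilon)$ is $(\dim U-c)$-connected.

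In our case $\bP(\mathcal L)$ does not meet the compact set $\overline U\setminus U$. So $U_\epsilon$ is a small semialgebraic neighborhood of $\sGr(N,d)$ in $\overline U$, and it deformation retracts onto $\sGr(N,d)$. Hence the inclusion $\sGr(N,d)\to U$ is $D$-connected.

The group $\Gamma$ consists of the elements of $\mathrm{GL}_N$ that preserve a nondegenerate skew-symmetric or symmetric form up to a scalar. So $U$ is the quotient of the space of injective linear maps $\C^N\to\C^d$ by a free action of $\Gamma$. That space is $2m$-connected, so the classifying map $U\to B\Gamma$ is $(2m+1)$-connected. Since $D\le2m$, the composition $\sGr(N,d)\to B\Gamma$ is $D$-connected. Finally, $H^*(B\Gamma,\mathbb Q)$ is a polynomial ring with generators of degrees $2,4,8,\dots,4r$. \qed

\end{document}
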